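# A short proof that Lipschitz rotating vortex patches have only right-angle corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Zhang and Zhou proved that a Lipschitz curve bounding a uniformly rotating vortex patch is smooth except for finitely many right-angle corners. We give a short, self-contained proof. Near a stagnation point the patch is governed by one complex moment, and an ordinary differential equation for this moment produces the corner, with an improved rate of convergence. A second ordinary differential equation gives analyticity at all other boundary points.

## 1. Introduction

Write $z=x+iy$. The relative stream function of a bounded patch $D\subset\mathbb C$ with angular velocity $\Omega$ is
$$
\psi(z)=\frac\Omega2|z|^2-\frac1{2\pi}\int_D\log|z-\xi|\,dA(\xi),\qquad -\Delta\psi=\mathbf 1_D-2\Omega .
$$
The patch *rotates uniformly* if $\psi$ is constant on each component of $\partial D$. Its *singular set* is the set of boundary stagnation points,
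$$
S=\{p\in\partial D:\nabla\psi(p)=0\}.
$$
The boundary is *Lipschitz* if, near each of its points and after a rigid motion, $D$ is the region above a Lipschitz graph. These are the conventions of [13].

**Theorem 1** (Wang–Zhang–Zhou [13, Theorem 1.1]). *Let $D$ be a bounded domain whose boundary is a Lipschitz curve, rotating uniformly with $0<\Omega<\frac12$. Then $S$ is finite and $\partial D\setminus S$ is real-analytic. For each $p\in S$ and all small $r>0$, the set $\partial D\cap B_r(p)$ consists of two $C^1$ arcs meeting at a right angle at $p$. In particular, if there is no stagnation point on $\partial D$, then $\partial D$ is $C^\infty$.*

Thus $S$ is also exactly the set of non-smooth boundary points.

### Previous work

Right-angle corners were found numerically by Wu, Overman and Zabusky [15] and analysed formally by Overman [12]. Smoothness and analyticity for patches close to a disc, or already sufficiently regular, were proved in [6, 2, 5]. Huang, Tong and Zheng [7] recently constructed $m$-fold symmetric rotating patches with right-angle corners for every $m\ge12$.

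To our knowledge, the only earlier proof of Theorem 1 is that of [13]. It has four parts.

1. A Weiss monotonicity formula and a frequency lemma from [11] divide blow-ups into two types.
2. All homogeneous solutions are classified, and the Lipschitz condition then excludes one type.
3. The other type is treated by the method of Andersson, Shahgholian and Weiss [1]. This uses an explicit generalized Newtonian potential, BMO estimates, a projection in $W^{2,2}$, further compactness arguments and a dyadic iteration. For the iteration, [13] refers the reader to [1].
4. Regular points are treated by the hodograph method of Kinderlehrer, Nirenberg and Spruck [8].

### What is new

The contribution is the proof. Put a stagnation point at the origin and consider the moment
$$
a(t)=\frac1{4\pi}\int_{D\cap\{|\xi|>e^{-t}\}}\xi^{-2}\,dA(\xi).
$$
Part 3 above is replaced by differentiating this integral. The result is
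$$
a'=\frac1{4\pi}\frac a{|a|}+O(1/|a|),
$$
so $|a|$ grows linearly and the argument of $a$ converges. Parts 1 and 2 reduce to one lemma, with a single blow-up and no frequency lemma or general classification. Part 4 is replaced by an argument using Cauchy's estimate and Gronwall's inequality.

Besides the maximum principle, the only elliptic theory we use is that a function with bounded Laplacian lies in $W^{2,2}_{\rm loc}\cap C^{1,1/2}_{\rm loc}$. No result on free boundaries is used.

The proof also shows that the tangents at a corner converge at the rate $1/|\log r|$. The convergence rate stated in [1, 13] is $|\log r|^{-\alpha}$ for $\alpha<\frac12$. The order $1/|\log r|$ appears in a formal expansion in [11], and for the symmetric patches of [7].

Several ideas are borrowed. Following the quadratic harmonic part across scales is the idea of [1]. Lemma 3 is a version of the "key lemma" of Kiselev and Šverák [9], in the form without symmetry due to Elgindi [3]; see also [4]. The energy in Lemma 4 is the counterpart of Weiss's functional [14] in logarithmic coordinates, and the Lipschitz graph is blown up as in [13]. Section 5 adapts Lewy's method for water waves [10] to two phases. All these steps are proved below.

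Sections 2–5 prove Theorem 1. Section 6 is a supplement on patches with several boundary curves.

### Reduction to a local statement

Let $B=\{|z|<2\}$, let $f:\mathbb R\to\mathbb R$ be Lipschitz with $f(0)=0$, and put
$$
E=B\cap\{y>f(x)\},\qquad \Gamma=B\cap\{y=f(x)\}.
$$
Let $\mu\in\mathbb R$, and let $u\in C(B)$ be a distributional solution of
$$
-\Delta u=F:=\mathbf 1_E-\mu\quad\text{in }B,\qquad u=0\quad\text{on }\Gamma. \tag{1}
$$

**Theorem 2.**

**(a)** *Suppose that $\nabla u(0)=0$, that $\mu<1$, and that $u>0$ in $E$. Then $\nabla u\neq0$ in a punctured neighbourhood of $0$. Near $0$, the curve $\Gamma$ consists of two arcs $\gamma_\pm\in C^1([0,r_0))$ with $|\gamma_\pm(r)|=r$ and*
$$
\gamma_\pm'(r)=e^{i(\varphi_\infty\pm\pi/4)}+O(1/|\log r|)
$$
*for some $\varphi_\infty\in\mathbb R$. The interior angle of $E$ at $0$ is $\pi/2$.*

**(b)** *If $\nabla u(0)\ne0$, then $\Gamma$ is real-analytic near $0$.*

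*Proof of Theorem 1.* The function $u=\psi-\psi|_{\partial D}$ satisfies $-\Delta u=1-2\Omega>0$ in $D$, so $u>0$ in $D$ by the maximum principle. After a rigid motion and a rescaling $u\mapsto\lambda^{-2}u(\lambda\,\cdot)$, Theorem 2 applies at each boundary point with $\mu=2\Omega$. It gives all the local assertions. It also shows that the compact set $S$ is discrete, hence finite. ∎

The same deduction applies to each component of a vortex pair whose components have disjoint closures.

Throughout, we write $g=u_x-iu_y$. Then $g\in C^{1/2}_{\rm loc}$ and $\partial_{\bar z}g=-F/2$.

## 2. The expansion at a stagnation point

Assume (1) and $\nabla u(0)=0$. For $t\ge0$ write
$$
z=e^{-t+i\theta},\qquad u(z)=|z|^2\,w(t,\theta),\qquad a(t)=\frac1{4\pi}\int_{E\cap\{|\xi|>e^{-t}\}}\frac{dA(\xi)}{\xi^2}.
$$
Let $I(t)=\{\theta\in\mathbb R/2\pi\mathbb Z:e^{-t+i\theta}\in E\}$. Polar coordinates show that $a$ is Lipschitz and that, for almost every $t$,
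$$
a'(t)=\frac1{4\pi}\int_{I(t)}e^{-2i\theta}\,d\theta,\qquad |a'(t)|\le\tfrac12. \tag{2}
$$

**Lemma 3.** *Uniformly for $t\ge0$ and all $\theta$,*
$$
g(z)=2a(t)z+O(|z|), \tag{3}
$$
$$
w=\operatorname{Re}(ae^{2i\theta})+O(1),\qquad w_\theta=-2\operatorname{Im}(ae^{2i\theta})+O(1),\qquad w_t=O(1). \tag{4}
$$

*Proof.* Since $\partial_{\bar z}g=-F/2$, the function
$$
g(z)-\frac\mu2\bar z-\frac1{2\pi}\int_E\frac{dA(\xi)}{\xi-z}
$$
is holomorphic in $B$. Subtracting its value at $0$ and using $g(0)=0$, we obtain
$$
g(z)=\frac z{2\pi}\int_E\frac{dA(\xi)}{\xi(\xi-z)}+O(|z|)\qquad(0<|z|\le1).
$$
The last integral differs from $4\pi a(t)$ by at most
$$
\int_{\mathbb C}\left|\frac1{\xi(\xi-z)}-\frac{\mathbf 1_{\{|\xi|>|z|\}}}{\xi^2}\right|dA(\xi).
$$
This is finite, because the poles are simple and the integrand is $O(|\xi|^{-3})$ at infinity. It is independent of $z$, by the substitution $\xi\mapsto z\xi$. This proves (3).

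For $0<s\le1$, (2) and (3) give
$$
g(sz)=2s\,a(t)z+O\big(s(1+|\log s|)|z|\big).
$$
Hence
$$
u(z)=\int_0^1\operatorname{Re}\big(zg(sz)\big)\,ds=\operatorname{Re}\big(a(t)z^2\big)+O(|z|^2),
$$
which is the first estimate in (4). The other two follow by taking imaginary and real parts in
$$
2w-w_t-iw_\theta=\frac{zg(z)}{|z|^2}=2ae^{2i\theta}+O(1). \qquad ∎
$$

## 3. The moment tends to infinity

**Lemma 4.** *Under the hypotheses of Theorem 2(a), $|a(t)|\to\infty$ as $t\to\infty$.*

*Proof.* In the variables $(t,\theta)$, equation (1) reads
$$
w_{tt}-4w_t+w_{\theta\theta}+4w=-F. \tag{5}
$$
Since $u$ vanishes on $\Gamma$, where $F$ jumps, the product $Fw$ is locally Lipschitz and $(Fw)_t=Fw_t$ almost everywhere. As $w\in C^1\cap W^{2,2}_{\rm loc}$, the function
$$
H(t)=\int_0^{2\pi}\Big(\tfrac12w_t^2-\tfrac12w_\theta^2+2w^2+Fw\Big)\,d\theta
$$
is locally absolutely continuous. Multiplying (5) by $w_t$ and integrating over the circle gives
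$$
H'(t)=4\int_0^{2\pi}w_t^2\,d\theta .
$$

Suppose that $a(t_n)$ is bounded along some sequence $t_n\to\infty$. By (4), so is $H(t_n)$. Therefore
$$
\int_0^\infty\!\!\int_0^{2\pi}w_t^2\,d\theta\,dt<\infty. \tag{6}
$$
By (2) and (4), the translates $w(t+t_n,\theta)$ are bounded in $C^1$ on compact subsets of the cylinder. Along a subsequence they converge locally uniformly. By (6), the limit is a function $W(\theta)$ of $\theta$ alone.

Along a further subsequence, the uniformly Lipschitz functions $e^{t_n}f(e^{-t_n}x)$ converge locally uniformly to a Lipschitz function $f_\infty$. The indicator functions of $e^{t_n}E$ then converge almost everywhere to that of $K=\{y>f_\infty(x)\}$. Passing to the limit in (5), in the sense of distributions, we obtain
$$
W''(\theta)+4W(\theta)=\mu-\mathbf 1_K(e^{-t+i\theta}). \tag{7}
$$

The left side does not depend on $t$, so $K$ is invariant under dilations up to null sets. Since $f_\infty$ is continuous, $K$ is a sector. Measuring $\theta$ from one of its edges, we write $K=\{0<\theta<\beta\}$ with $0<\beta<2\pi$. Integrating (7) against $e^{2i\theta}$ over the circle gives
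$$
\int_0^\beta e^{2i\theta}\,d\theta=0.
$$
Thus $\beta=\pi$, and $K$ is a half-plane.

Since $u=0$ on $\Gamma$, we have $W(0)=0$. Solving (7) on $[0,\pi]$ gives
$$
W(\theta)=\frac{\mu-1}2\sin^2\theta+c\sin2\theta
$$
for some constant $c$. Hence $W(\pi/2)=(\mu-1)/2<0$. But $u>0$ in $E$ implies $W\ge0$ on $[0,\pi]$, a contradiction. ∎

## 4. The corner: proof of Theorem 2(a)

By Lemma 4, for large $t$ we can write $a=\rho e^{-2i\varphi}$, where $\rho$ and $\varphi$ are real and locally Lipschitz and $\rho(t)\to\infty$. By (3),
$$
|\nabla u(z)|=(2\rho+O(1))\,|z|>0
$$
in a punctured neighbourhood of $0$.

**The zero set.** By (4),
$$
\big\|\rho^{-1}w(t,\cdot)-\cos2(\,\cdot-\varphi)\big\|_{C^1}=O(1/\rho).
$$
The cosine has four zeros on the circle, all simple. So for $t>T$, with $T$ large, $w(t,\cdot)$ has exactly four zeros,
$$
\theta_j(t)=\varphi(t)-\frac\pi4+\frac{j\pi}2+O(1/\rho),\qquad j=0,1,2,3, \tag{8}
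$$
and $|w_\theta|\ge\rho$ at each of them. By the implicit function theorem and (4), each $\theta_j$ is $C^1$, with
$$
\theta_j'=-w_t/w_\theta=O(1/\rho). \tag{9}
$$

These four curves cut $\{0<|z|<e^{-T}\}$ into four open curvilinear sectors, on which $u$ alternates in sign. No sector meets $\Gamma$, so each lies on one side of $\Gamma$. Since $u>0$ in $E$, the part of $E$ in this disc is one positive sector or the union of both.

It cannot be both. Indeed, if $L$ exceeds the Lipschitz constant of $f$, then $E\cap\{|x|<\delta,\ |y|<L\delta\}$ is connected for all small $\delta$. After adding $\pi$ to $\varphi$ if necessary, we therefore have $I(t)=(\theta_0(t),\theta_1(t))$. Near $0$, the curve $\Gamma$ consists of the origin and the two curves $\theta=\theta_0(t)$ and $\theta=\theta_1(t)$.

**The differential equation.** By (2) and (8), for almost every $t>T$,
$$
\rho'-2i\rho\varphi'=e^{2i\varphi}a'=\frac1{4\pi}\int_{I(t)}e^{-2i(\theta-\varphi)}\,d\theta=\frac1{4\pi}+O(1/\rho), \tag{10}
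$$
because $\int_{-\pi/4}^{\pi/4}e^{-2is}\,ds=1$.

The real part of (10) gives $\rho\sim t/(4\pi)$. The imaginary part then gives $\varphi'=O(t^{-2})$. Hence $\varphi(t)=\varphi_\infty+O(1/t)$ for some constant $\varphi_\infty$.

Finally, parametrize the two curves by $r=e^{-t}$. By (8) and (9),
$$
\frac d{dr}\big(re^{i\theta_j(t)}\big)=e^{i\theta_j}(1-i\theta_j')=e^{i(\varphi_\infty-\pi/4+j\pi/2)}+O(1/t),\qquad j=0,1.
$$
So both curves are $C^1$ up to $r=0$, with the stated rate, and they enclose $E$ at the angle $\pi/2$. ∎

## 5. Regular points: proof of Theorem 2(b)

This part is classical [8]. We give a direct proof, which continues the motion of a boundary particle to complex time.

Near $0$, the set $\{u=0\}$ is a $C^1$ arc that cuts a neighbourhood of $0$ into two connected open sets $U_\pm$, with $\pm u>0$ on $U_\pm$. Neither set meets $\Gamma$, and their union is dense in the neighbourhood. So they lie on opposite sides of $\Gamma$, and the arc coincides with $\Gamma$ there. Thus $F$ equals a constant $F_\pm$ on $U_\pm$, and $g+\frac12F_\pm\bar z$ is holomorphic on $U_\pm$.

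Since $\bar g$ is a continuous nonzero normal field, the arc has a $C^1$ parametrization $\gamma$ with $\gamma(0)=0$ and $\gamma'=-i\,\overline{g(\gamma)}$. On a small ball about $0\in\mathbb C^2$, define the $C^{1/2}$ vector field
$$
X(z,\zeta)=\Big(-i\,\overline{g(\bar\zeta)}-\tfrac i2F_-\,(\bar\zeta-z),\ \ i\,g(z)+\tfrac i2F_+\,(\bar z-\zeta)\Big).
$$
It is holomorphic where $u(z)>0>u(\bar\zeta)$, and $(\gamma,\bar\gamma)'=X(\gamma,\bar\gamma)$.

Let $\delta>0$ be small. For each $|\sigma|<\delta$, use Peano's theorem to choose a solution $Z=(z,\zeta)$ of
$$
\partial_\tau Z=iX(Z)\quad(0\le\tau<\delta),\qquad Z(\sigma,0)=\big(\gamma(\sigma),\overline{\gamma(\sigma)}\big).
$$
We show that $Z$ is holomorphic in $\sigma+i\tau$ for $\tau>0$.

Since $iX(0)=(\overline{g(0)},-g(0))$, both $\partial_\tau u(z)$ and $-\partial_\tau u(\bar\zeta)$ are close to $|g(0)|^2$. So $u(z)$ and $-u(\bar\zeta)$ are at least $\frac12|g(0)|^2\tau$. As $u$ is Lipschitz, $X$ is holomorphic on the ball of radius $2c\tau$ about $Z=Z(\sigma,\tau)$, for a fixed $c>0$. It follows that
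$$
|X(Y)-X(Z)|\le C\tau^{-1/2}|Y-Z| \tag{11}
$$
for every $Y$ in the domain of $X$. For $|Y-Z|\ge c\tau$ this is Hölder continuity. For $|Y-Z|<c\tau$ it is Cauchy's estimate, since $X$ has oscillation $O(\tau^{1/2})$ on that ball.

The function $\tau^{-1/2}$ is integrable. So by (11) and Gronwall's inequality, the difference quotients
$$
Q_\varepsilon=\frac{Z(\sigma+\varepsilon,\tau)-Z(\sigma,\tau)}\varepsilon
$$
are uniformly bounded. In particular, $Z$ is Lipschitz up to $\tau=0$. For fixed $\sigma$ we have
$$
\partial_\tau Q_\varepsilon=i\,DX(Z)\,Q_\varepsilon+e_\varepsilon,
$$
where $|e_\varepsilon|\le C\tau^{-1/2}$ by (11), and $e_\varepsilon\to0$ for each $\tau>0$ as $\varepsilon\to0$. By dominated convergence, $e_\varepsilon\to0$ in $L^1(0,\delta)$.

Because $DX(Z)$ is complex-linear, $X(Z)$ solves the same linear equation without the error term. At $\tau=0$ we have $Q_\varepsilon\to X(Z)$. By Gronwall's inequality again, $Q_\varepsilon\to X(Z)$ for every $\tau$. Therefore
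$$
\partial_\sigma Z=X(Z),\qquad \partial_\tau Z=i\,\partial_\sigma Z,
$$
and $Z$ is holomorphic for $\tau>0$.

On $\tau=0$, the functions $(z+\zeta)/2$ and $(z-\zeta)/(2i)$ take the real values $\operatorname{Re}\gamma$ and $\operatorname{Im}\gamma$. By Schwarz reflection, $\gamma$ is real-analytic. Since $\gamma'\ne0$, so is the curve $\Gamma$ near $0$. ∎

This completes the proof of Theorem 1.

## 6. Supplement: several boundary curves

The proof in [13] assumes that $\psi$ takes a single value on $\partial D$. A remark in its introduction says that the conclusion extends to multiply connected patches. This needs a qualification.

For the annulus $D=\{b<|z|<1\}$, the function $\psi$ is radial and
$$
\partial_r\psi\big|_{r=1}=\Omega-\frac{1-b^2}2 .
$$
So for $\Omega=(1-b^2)/2\in(0,\frac12)$, the set $S$ contains the whole outer circle. It is infinite, and none of its points is a corner. Our proof gives the following corrected statement.

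**Proposition 5.** *Let $D$ be a bounded connected Lipschitz domain with any number of boundary curves, rotating uniformly with $0<\Omega<\frac12$. Then $\partial D\setminus S$ is real-analytic, and:*

1. *The conclusions of Theorem 1 hold on every inner boundary curve. They hold on the outer curve if $\psi|_{\partial D}$ attains its minimum there, and in particular if $\psi$ takes a single value on $\partial D$.*
2. *In all cases, each point of $S$ is either a point where $D$ has Lebesgue density $\frac12$, or an isolated point of $S$ at which $\partial D$ consists of two $C^1$ arcs meeting at a right angle.*

*Proof.* Analyticity is Theorem 2(b).

(1) Let $G$ be a hole, and put $u=\psi|_{\partial G}-\psi$. Near $\overline G$ we have $-\Delta u=\mathbf 1_G-(1-2\Omega)$. Thus $u>0$ in $G$, and Theorem 2 applies to $G$ with $\mu=1-2\Omega<1$. If the minimum of $\psi|_{\partial D}$ is attained on the outer curve, apply Theorem 2 there to $u=\psi-\min_{\partial D}\psi$, which is positive in $D$.

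(2) Work in the setting (1), with $\nabla u(0)=0$ and no sign condition. Lemma 3 and the formula for $H'$ remain valid.

Suppose first that $|a|\not\to\infty$. Then (6) holds. For an arbitrary sequence $t_n\to\infty$, consider
$$
w(t+t_n,\theta)-\operatorname{Re}\big(a(t_n)e^{2i\theta}\big).
$$
These functions are locally bounded in $C^1$ by (2) and (4), and the subtracted term changes neither (5) nor (6). As in Lemma 4, a subsequence yields (7), so $K$ is a half-plane. Hence $E$ has density $\frac12$ at $0$.

Suppose now that $|a|\to\infty$. The four sectors of Section 4 exist, and the same connectedness argument shows that $E$ occupies one, two or three consecutive sectors. If it occupies two, its density is $\frac12$ by (8). Otherwise the right side of (10) becomes $\pm\frac1{4\pi}+O(1/\rho)$, with a fixed sign. That sign is positive because $\rho\to\infty$, and the rest of Section 4 applies to the two curves bounding $E$. ∎

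We make no claim about higher regularity at stagnation points of density $\frac12$. They do not occur in the setting of Theorem 1.
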